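\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{Irrational rotations and the folding complexity of pleats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A paper strip is to be creased at $n$ equally spaced points by simple folds. A fold may pass through many layers, unfolding is free, and each crease keeps the direction in which it was last folded. In 2011, Cardinal et al.\ proved that the number of folds needed to obtain a pleat is $O(\log^2 n)$ and $\Omega(\log^2 n/\log\log n)$. We close this gap and find the leading constant: the number is $\frac12\log_2^2 n+O(\log n\log\log n)$. The lower bound allows arbitrary simple folds and unfoldings. The matching algorithm uses only all-layers folds and their undoing, and relies on the symmetries of codings of the golden rotation.
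\end{abstract}

\end{frontmatter}

\section{Introduction}
Words arising from a folded strip of paper have been studied at least since the 1970 paper of Davis and Knuth \cite{dk}. If a strip is folded in half $k$ times and then opened, its creases form a word of length $2^k-1$ over the letters $M$ (mountain) and $V$ (valley), called a paperfolding word. So some words of length $n$ can be produced by about $\log n$ folds; here and below, logarithms are to the base 2. For the theory of simple folds, see \cite{arkin}; for a general introduction to computational origami, see \cite{uehara}.

Ito, Kiyomi, Imahori and Uehara \cite{ito} asked how quickly a prescribed word can be produced. In their model, the paper has zero thickness and is rigid except at $n$ equally spaced points. Several layers can be folded at once, unfolding costs nothing, and each point remembers the direction of the last fold made at it. The {\it folding complexity} of a word is the least number of folds producing it. Their central example is the {\it pleat} $MVMV\cdots$, which is closely related to the {\it uniform} word $M^n$.

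\begin{problem}\label{pr:main}
What is the folding complexity of the pleat and of the uniform word of length $n$?
\end{problem}

A polylogarithmic upper bound was obtained in \cite{isaac}. In 2011, Cardinal, Demaine, Demaine, Imahori, Ito, Kiyomi, Langerman, Uehara and Uno \cite{cardinal} gave the bounds $O(\log^2 n)$ and $\Omega(\log^2 n/\log\log n)$. They also showed that almost all words have folding complexity of order $n/\log n$. Later papers considered other optimization problems for folding, such as minimizing the thickness of a folded strip \cite{thickness} or creasing given segments in the plane \cite{segments}. To our knowledge, the bounds of \cite{cardinal} have remained the best ones for Problem~\ref{pr:main}, so that even the order of growth was unknown.

In this paper we find the order of growth together with the leading constant. The same proof gives the cost of making most of the creases correctly. Let $F_m(w)$ be the least number of folds after which fewer than $m$ points fail to carry the letter prescribed by $w$. In particular, $F_1(w)$ is the folding complexity of $w$.

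\begin{theorem}\label{t:main}
Let $w$ be a pleat or a uniform word of length $n\geq 4$. Then
\[F_1(w)=\tfrac12\log^2 n+O(\log n\log\log n).\]
More generally, uniformly for $1\leq m\leq n$,
\[F_m(w)=\tfrac12\log^2 n-\tfrac12\log^2 m+O(\log n\log\log n).\]
This holds whether a fold must pass through all layers or may pass through some of them, and whether folds must be undone in reverse order or arbitrary simple unfoldings are allowed.
\end{theorem}

Two starting points are taken from \cite{cardinal}. The first is that a single fold makes almost equally many mountains and valleys. We prove that the same is true for the net effect of any short series of folds, whatever unfoldings are made between them. As a consequence, halving a number $N$ of wrong creases takes about $\log N$ folds. The second is to work in rounds, each of which folds the strip into a short stack and repairs about half of the wrong creases. The difficulty here is that the folds building the stack spoil other creases. We avoid it by keeping the wrong creases at points $p$ such that $p\alpha \bmod 1$ belongs to one arc, where $\alpha=(\sqrt5-1)/2$. Such sets have many approximate mirror symmetries, for the same reason that Sturmian words have many palindromic factors (see \cite{lothaire} for these words), and the centres of these symmetries can be chosen inside the set itself.

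Section \ref{s:2} contains the precise definition of the model. In Section \ref{s:3} we study groups of layers which move together and show that they form the edges of a tree. This is used in Section \ref{s:4} to obtain the lower bound (Theorem \ref{t:lower}). The upper bound (Theorem \ref{t:upper}) is proved in Section \ref{s:5}, which depends only on Section \ref{s:2}.

\section{Notation and folded states}\label{s:2}
The {\it strip} is the interval $[0,n+1]$. It consists of the {\it segments} $e_p=[p,p+1]$ for $0\leq p\leq n$. The points $1,\ldots,n$ are its {\it joints}, and $0$ and $n+1$ are its {\it ends}. We identify $M$ with $+1$ and $V$ with $-1$. Throughout the paper, $w=w(1)\cdots w(n)$ is a pleat or a uniform word; equivalently, $w(p)$ depends only on the parity of $p$. We write $\log^+x=\max(0,\log x)$. All constants implied by the $O$-notation are absolute.

A {\it state} is a flat folding of the strip. It is described by a continuous map $\varphi:[0,n+1]\to\mathbb R$, which takes integer values at integers and has slope $\pm1$ on each segment, and by the order of layers. Namely, the segments mapped onto a cell $[y,y+1]$, $y\in\mathbb Z$, form a {\it stack}, which is ordered from bottom to top. The slope on a segment $e$ is its {\it orientation} $o(e)$. The {\it width} of the state is the length of the image of $\varphi$. In the {\it unfolded} state, $\varphi$ is the identity.

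We say that a joint $p$ {\it lies at} $\varphi(p)$. It is {\it open} if its two segments have the same orientation, which we then denote by $o(p)$. An open joint lying at $x$ has a {\it left} segment over $[x-1,x]$ and a {\it right} segment over $[x,x+1]$. The other joints are {\it closed}; the two segments of a closed joint belong to the same stack. The paper is not allowed to cross itself. We need only two consequences of this requirement.
\begin{itemize}
\item[(N1)] If two open joints lie at the same point, their left segments are in the same order as their right segments.
\item[(N2)] If an open joint and a closed joint lie at the same point, no segment of the open joint is between the two segments of the closed one.
\end{itemize}

Now let us express the simple folds of \cite{arkin} and their inverses in these terms.

\begin{definition}
{\rm
A {\it move} rotates a set $P$ of segments by $180^\circ$ about an integer point $x$, either clockwise ($\rho=1$) or counterclockwise ($\rho=-1$), and transforms a state into a state. Its {\it boundary joints}, that is, the joints with exactly one segment in $P$, must lie at $x$. To avoid collisions, for $\rho=1$ the set $P$ must meet each stack to the left of $x$ in a top part and each stack to the right of $x$ in a bottom part. These parts may be empty or be the whole stack. For $\rho=-1$, left and right are exchanged.

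The move replaces $\varphi$ by $2x-\varphi$ on $P$. Each top part is turned over and put on top of the mirror stack, and each bottom part is turned over and put under the mirror stack.

A move is a {\it fold} if it has boundary joints and all of them are open before it. These joints are {\it creased} by the fold and become closed. A move is an {\it unfolding} if all its boundary joints are closed before it; they become open.
}
\end{definition}

Thus, both immediately before and immediately after a move, every stack consists of two {\it parts} lying one on the other: the segments in $P$ and the segments not in $P$.

A {\it folding sequence} is a sequence of folds and unfoldings starting from the unfolded state. Initially the joints have no marks. A fold gives to each joint $p$ which it creases the {\it mark}
\begin{equation}\label{e:mark}
\rho\cdot\bigl(\mathbf 1_P(e_p)-\mathbf 1_P(e_{p-1})\bigr),
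\end{equation}
replacing the previous one. The expression \eqref{e:mark} is zero for the other joints, and their marks do not change. Unfoldings do not change marks. A joint $p$ is {\it correct} if its mark is $w(p)$, and {\it wrong} if it has the opposite mark or no mark.

Note that the marks given by one fold alternate along the strip, so their sum is $0$ or $\pm1$. Note also that $\varphi(p)\equiv\varphi(0)+p \pmod 2$. Therefore $w$ is constant on the set of joints lying at any given point.

An {\it all-layers fold} at $x$ is a fold in which $P$ consists of all segments to the right of $x$. It can be made, in either direction, at every integer $x$ in the interior of the image of $\varphi$. It creases all open joints $p$ lying at $x$ and gives them the marks $\rho\, o(p)$. We call a folding sequence {\it restricted} if all its folds are all-layers folds and each unfolding undoes the most recent fold which has not yet been undone. We prove the lower bound for all folding sequences and the upper bound for restricted ones. This covers all the versions mentioned in Theorem \ref{t:main}.

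\begin{example}\label{ex:3}
{\rm
Let $n=3$. The clockwise all-layers fold at 2 marks the joint 2 by $M$. Now the joints 1 and 3 both lie at 1, with $o(1)=1$ and $o(3)=-1$. The clockwise all-layers fold at 1 completes the word $MMV$. Undoing both folds and folding clockwise at 3, we get $MMM$.
}
\end{example}

\section{Properties of folded states and blocks}\label{s:3}
In this section and the next one, we fix a folding sequence containing $T\geq1$ folds and any number of unfoldings. {\it Time} $j$ refers to the state after the $j$th move, and its map is denoted by $\varphi_j$. For $u\leq v$, the {\it window} $(u,v]$ consists of the moves $u+1,\ldots,v$.

\begin{definition}
{\rm
Two segments belong to the same {\it $(u,v)$-block} if they are in the same stack at time $u$ and every move of the window $(u,v]$ rotates both of them or neither of them.
}
\end{definition}

In particular, $(v,v)$-blocks are the non-empty stacks at time $v$, and $(0,v)$-blocks are single segments. For $u'\leq u\leq v$, the $(u',v)$-blocks are the non-empty intersections of $(u',u)$-blocks with $(u,v)$-blocks.

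\begin{proposition}\label{p:interval}
At every time from $u$ to $v$, a $(u,v)$-block is an interval of a stack.
\end{proposition}
\noindent {\sc Proof.} Clearly, the segments of a block stay in a common stack. Suppose that at some time a segment $g$ is between two segments $e$ and $f$ of the block. The two parts of a stack are intervals both before and after a move. So the next move and the previous move, if they belong to the window, treat $g$ as they treat $e$ and $f$, and $g$ is between $e$ and $f$ also at the neighbouring times. Continuing in both directions, we see that $g$ belongs to the block. \hfill $\Box$

\medskip
Let us glue together the segments of each $(u,v)$-block, identifying their points with equal values of $\varphi_u$. The quotient of the strip is a connected graph $\Gamma(u,v)$. Its edges are the blocks, and its vertices are classes of joints and ends. Each of the maps $\varphi_u,\ldots,\varphi_v$ is well defined on $\Gamma(u,v)$.

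\begin{example}
{\rm
In Example \ref{ex:3}, the $(1,2)$-blocks are $\{e_0,e_3\}$ and $\{e_1,e_2\}$. The graph $\Gamma(1,2)$ is the path with the vertices $\{0,4\}$, $\{1,3\}$ and $\{2\}$.
}
\end{example}

The {\it flux} of a set of segments at a given time is the sum of their orientations.

\begin{proposition}\label{p:tree}
The graph $\Gamma(u,v)$ is a tree. At every time from $u$ to $v$, the flux of each $(u,v)$-block is $0$ or $\pm1$.
\end{proposition}
\noindent {\sc Proof.} Let $a<b$ be the midpoints of two segments of the same block. For a set $X$ of segments, viewed as a subset of the strip, put
\[\lambda_j(X)=\int_{[a,b]\cap X}\varphi_j'(s)\,ds \qquad (u\leq j\leq v).\]
We first show that $\lambda_u(B)=0$ for every block $B$.

Let $X$ be the stack over $[y,y+1]$ at time $j$, and let $\pi$ send each real number to the nearest point of $[y,y+1]$. Then $\lambda_j(X)=\pi(\varphi_j(b))-\pi(\varphi_j(a))=0$. Now consider a move of the window, rotating a set $P$ about $x$, and let $j$ be the time just before or just after it. The function $\psi$ equal to $\varphi_j$ on $P$ and to $x$ elsewhere is continuous, since the boundary joints lie at $x$. The points $a$ and $b$ are both in $P$ or both outside $P$, so $\psi(a)=\psi(b)$ and
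\[\lambda_j(X\cap P)=\pi(\psi(b))-\pi(\psi(a))=0.\]
Thus $\lambda_j$ vanishes on both parts of every stack.

The stack containing a block $B$ consists of $B$ and of two {\it sides}, above and below it. We follow each side through the window, the upper side becoming the lower one when $B$ is turned over. During a move, the part containing $B$ stays intact. A side can only lose the whole other part of the old stack or gain the whole other part of the new stack. Hence the value of $|\lambda_j|$ on each side does not depend on $j$.

This value is zero. It is obvious if the side is empty at time $u$. Otherwise, let $g$ be its segment adjacent to $B$ at time $u$. Since $g\notin B$, some move of the window treats $g$ and $B$ differently. Until the first such move, $g$ stays adjacent to $B$. Just before this move, the side containing $g$ is therefore exactly one of the two parts of the stack, and $\lambda_j$ vanishes on it. Since $\lambda_u$ vanishes on the whole stack and on both sides, we get $\lambda_u(B)=0$.

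Now consider the function
\[H_B(s)=\int_{[0,s]\cap B}\varphi_u'(s')\,ds'.\]
We have proved that it takes equal values at the midpoints of any two segments of a common block. It is constant on each segment outside $B$, and $H_B-\varphi_u$ is constant on each segment of $B$. So $H_B$ is a well-defined continuous function on $\Gamma(u,v)$, which changes by 1 along the edge $B$ and is constant on every other edge. Consequently, $B$ belongs to no cycle, and as $B$ is arbitrary, the graph is a tree. Moreover, the range of $H_B$ is an interval of length 1. The flux of $B$ at time $u$ is $H_B(n+1)-H_B(0)$ and thus is $0$ or $\pm1$. Later moves of the window can only change its sign. \hfill $\Box$

\medskip
Since unfoldings are free, we have no useful bound on the total number of blocks. However, we can bound the number of blocks in one stack. The reason is that joints creased together stay together.

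\begin{proposition}\label{p:nest}
Suppose that the move $j$ is a fold creasing joints $p$ and $q$, and that it rotates both or neither of their right segments. If $p$ and $q$ stay closed until time $v$, then their four segments belong to one $(j,v)$-block.
\end{proposition}
\noindent {\sc Proof.} The fold rotates either the two right segments or the two left ones. It reverses their order and puts them both above or both below the other two. So, by (N1), at time $j$ the two segments of one joint, say $q$, are between the two segments of the other one. A move which leaves $p$ closed treats both segments of $p$ alike. Hence it treats the segments of $q$ in the same way and leaves them between those of $p$. The statement follows by induction. \hfill $\Box$

\begin{proposition}\label{p:count}
If the window $(u,v]$ contains $t$ folds, then each stack at time $v$ consists of fewer than $2^{t+1}(T+1)$ $(u,v)$-blocks.
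\end{proposition}
\noindent {\sc Proof.} Let $c(u,v)$ be the number of vertices of $\Gamma(u,v)$ which contain an end of the strip or a joint closed at time $v$.

Suppose that the stack over $[y,y+1]$ consists of $k$ blocks. Deleting these edges splits the tree $\Gamma(u,v)$ into $k+1$ components, each mapped by $\varphi_v$ into $(-\infty,y]$ or into $[y+1,\infty)$. In each component, take a vertex whose image is farthest from the cell. All edges of $\Gamma(u,v)$ at this vertex are mapped to the same side of it, so it contains no open joint. Thus
\begin{equation}\label{e:kc}
k\leq c(u,v)-1.
\end{equation}

To estimate $c(u,v)$, we group the joints closed at time $v$ according to the last fold $j$ which creased them. They have stayed closed since time $j$. In what follows, their right segments are those defined at time $j-1$.

If $j\leq u$, Proposition \ref{p:nest} shows that the group meets at most two vertices: one for the joints whose right segments were rotated by the fold, and one for the others.

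Let $j>u$. At time $j-1$, the right segments of the group are in one stack. By \eqref{e:kc}, this stack consists of at most $c(u,j-1)-1$ blocks of the window $(u,j-1]$. By Proposition \ref{p:interval}, the move $j$ splits at most one of them, so the right segments belong to at most $c(u,j-1)$ different $(u,j)$-blocks. If two of them are in the same $(u,j)$-block, then by Proposition \ref{p:nest} they are in the same $(u,v)$-block, and their joints are in the same vertex of $\Gamma(u,v)$.

Adding the two ends of the strip, we obtain
\[c(u,v)\leq 2+2T+\sum_j c(u,j-1),\]
where $j$ runs over the folds of $(u,v]$. By induction on $t$, this gives $c(u,v)\leq 2^t(2T+2)$, and it remains to use \eqref{e:kc}. \hfill $\Box$

\begin{proposition}\label{p:flux}
At any time, the flux of any interval of a stack is at most $8T(T+1)$ in absolute value.
\end{proposition}
\noindent {\sc Proof.} Fix a time $v$ and a segment $e$. Choose times $0=u_0\leq u_1\leq\cdots\leq u_k=v$, with $k\leq T$, such that each window $(u_{i-1},u_i]$ contains at most one fold. Let $B_i$ be the $(u_i,v)$-block containing $e$. Then
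\[\{e\}=B_0\subseteq B_1\subseteq\cdots\subseteq B_k,\]
and $B_k$ is the whole stack containing $e$ at time $v$.

The set $B_i$ is a union of $(u_{i-1},v)$-blocks, which are its intersections with $(u_{i-1},u_i)$-blocks. Since $B_i$ is contained in one stack at time $u_i$, there are fewer than $4(T+1)$ of them by Proposition \ref{p:count}. At time $v$ they are intervals, and one of them is $B_{i-1}$. Hence the set of all segments above $e$ is a disjoint union of at most $4T(T+1)$ blocks of windows ending at $v$. By Proposition \ref{p:tree}, its flux is at most $4T(T+1)$ in absolute value.

The whole stack is a block, so the same bound holds for every top part of a stack. Any interval is a difference of two top parts. \hfill $\Box$

\section{Balance of marks and the lower bound}\label{s:4}
The goal of this section is the following statement.

\begin{theorem}\label{t:lower}
Let $1\leq m\leq n$. If a folding sequence with $T$ folds leaves fewer than $m$ wrong joints, then
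\[T\geq\tfrac12\log^2 n-\tfrac12\log^2 m-O(\log n\log\log n).\]
\end{theorem}

We first show that a window with few folds leaves almost equally many correct and wrong marks on the joints which it creases. Put $E=32(T+1)^3$.

\begin{proposition}\label{p:balance}
Let the window $(u,v]$ contain $t$ folds. For $u\leq j\leq v$, let $\sigma_j(p)$ be the mark of $p$ at time $j$ if $p$ is creased in $(u,j]$, and $0$ otherwise. Then
\[\Bigl|\sum_{p=1}^n w(p)\sigma_v(p)\Bigr|\leq 2^tE.\]
\end{proposition}
\noindent {\sc Proof.} The sum $\sum_p w(p)\sigma_j(p)$ is zero for $j=u$ and changes only at folds. Let the move $j$ be the $i$th fold of the window, made about a point $x$, and let $A$ be the set of joints it creases. The word $w$ is constant on $A$, and the new marks alternate. So the sum changes by at most
\begin{equation}\label{e:change}
1+\Bigl|\sum_{p\in A}\sigma_{j-1}(p)\Bigr|.
\end{equation}
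Below, all stacks, orientations, and left and right segments are taken at time $j-1$.

By Proposition \ref{p:count}, and since the move $j$ splits at most one block in a stack, each of the two stacks adjacent to $x$ consists of at most $2^i(T+1)$ blocks of the window $(u,j]$. Let us divide $A$ into classes according to the pair of $(u,j)$-blocks containing the left and the right segment of a joint. By (N1), the joints of $A$ are ordered from bottom to top, and both blocks vary monotonically along this order. So there are at most $2^{i+1}(T+1)$ classes.

Consider one class $R$. If $p\in R$ has the left segment $f$ and the right segment $g$, then for any earlier fold of the window, the expression \eqref{e:mark} equals
\[o(p)\,\rho\cdot\bigl(\mathbf 1_P(g)-\mathbf 1_P(f)\bigr).\]
Apart from $o(p)$, this depends only on the blocks of $f$ and $g$. Hence there is $\kappa\in\{0,1,-1\}$ such that $\sigma_{j-1}(p)=\kappa\, o(p)$ for all $p\in R$.

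Let $I$ be the smallest interval of the stack over $[x,x+1]$ which contains the right segments of all joints of $R$. Take a segment of $I$ and look at its endpoint $q$ lying at $x$. If $q$ is an open joint, then by (N1) and Proposition~\ref{p:interval}, its segments are in the two blocks defining $R$; so $q$ is creased by the move $j$ and belongs to $R$. If $q$ is a closed joint, then by (N2) its other segment is also in $I$, and the two segments have opposite orientations. Finally, $q$ is an end of the strip for at most two segments. Therefore $\sum_{p\in R}o(p)$ differs from the flux of $I$ by at most 2, and Proposition \ref{p:flux} gives
\[\Bigl|\sum_{p\in R}\sigma_{j-1}(p)\Bigr|\leq 8T(T+1)+2.\]
Thus \eqref{e:change} is at most
\[1+2^{i+1}(T+1)\bigl(8T(T+1)+2\bigr)\leq 2^{i+4}(T+1)^3.\]
Summing over $i=1,\ldots,t$ completes the proof. \hfill $\Box$

\medskip
\noindent {\sc Proof of Theorem \ref{t:lower}.} Put $L=\log n$. We have $T\geq1$, and we may assume that $T\leq L^2$. Let $N(u)$ be the number of joints which are creased after time $u$ or are wrong at the end of the sequence. Then $N(0)=n$, and the final value of $N$ is less than $m$.

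Consider a window $(u,v]$ with $t$ folds. A joint counted by $N(u)$ but not by $N(v)$ receives its final mark in this window, and this mark is correct. So it contributes $1$ to the sum in Proposition \ref{p:balance}. Every other joint with a non-zero contribution is counted by $N(v)$. Hence this sum is at least $N(u)-2N(v)$, and
\begin{equation}\label{e:double}
N(u)\leq 2N(v)+2^tE.
\end{equation}

Let $\mu=\lfloor\log m\rfloor$. Going backwards from its end, cut the sequence into $k\leq T$ windows, the $i$th of which contains exactly $\mu+i$ folds for $i<k$ and at most $\mu+k$ folds for $i=k$. Let $N_i$ be the value of $N$ at the beginning of the $i$th window, and let $N_0<m$ be its final value. By \eqref{e:double}, we have $N_i\leq 2N_{i-1}+2^imE$, and so
\[n=N_k\leq 2^km(1+kE).\]
Since $k\leq T\leq L^2$, it follows that $\mu+k\geq L-O(\log L)$. Therefore
\[T\geq\sum_{i=1}^{k-1}(\mu+i)\geq\frac{(\mu+k-1)^2-\mu^2}{2}\geq\frac{L^2-\log^2m}{2}-O(L\log L),\]
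as required. \hfill $\Box$

\section{Rotations and the upper bound}\label{s:5}
To complete the proof of Theorem \ref{t:main}, we need

\begin{theorem}\label{t:upper}
For $1\leq m\leq n$, there is a restricted folding sequence which leaves fewer than $m$ wrong joints and contains at most
\[\tfrac12\log^2 n-\tfrac12\log^2 m+O(\log n\log\log n)\]
folds.
\end{theorem}

Let $\alpha=(\sqrt5-1)/2$. Given a real number $\beta$, we define the {\it phase} $z(x)$ of an integer $x$ by
\[z(x)\equiv x\alpha-\beta \pmod 1,\qquad -\tfrac12<z(x)\leq\tfrac12.\]
The value of $\beta$ will change from one round of the algorithm to another. We use two classical properties of $\alpha$; for the facts on continued fractions, see \cite{hw}.

\begin{lemma}\label{l:golden}
{\rm (i)} Among any $\ell$ consecutive integers $x$, at most $3\ell\lambda+1$ are such that $x\alpha\bmod 1$ belongs to a given arc of length $\lambda$.

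{\rm (ii)} Every closed real interval of length $s\geq1$ contains an integer $c$ with $|z(c)|\leq 6/s$.
\end{lemma}
\noindent {\sc Proof.} Let $q\geq1$ and let $a$ be the integer nearest to $q\alpha$. Then
\[1\leq|a^2+aq-q^2|=|a-q\alpha|\,|a+q/\alpha|\leq|a-q\alpha|\,(q\sqrt5+\tfrac12),\]
so $|a-q\alpha|>1/(3q)$. Hence the points in (i) are more than $1/(3\ell)$ apart, which proves (i).

For (ii), choose a Fibonacci number $q$ with $s/4<q\leq\lfloor s\rfloor$ and a convergent $a/q$ of $\alpha$, so that $\gcd(a,q)=1$ and $|\alpha-a/q|<1/q^2$. The interval contains $q$ consecutive integers $c_0+j$, $0\leq j<q$. One of the equally spaced points $c_0\alpha+ja/q$ is within $1/(2q)$ of $\beta$ modulo 1. For this $j$, we have $|z(c_0+j)|\leq 3/(2q)<6/s$. \hfill $\Box$

\medskip
The reflection in a point of small phase almost changes the sign of every phase. So folds at such points bring together only joints whose phases are almost equal or almost opposite.

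\begin{proposition}\label{p:phase}
Consider a state obtained from the unfolded one by all-layers folds at points $c_1,\ldots,c_k$ with $2\sum_i|z(c_i)|<\delta$. Then $|z(p)|<\delta$ for every closed joint $p$, and for every open joint $p$ we have
\[z(\varphi(p))\equiv o(p)z(p)+\xi\pmod 1\quad\mbox{for some $\xi$ with }|\xi|<\delta.\]
\end{proposition}
\noindent {\sc Proof.} Initially the congruence holds with $\xi=0$. If a fold at $c$ moves an open joint $p$ from $x$ to $2c-x$ without creasing it, then $o(p)$ changes its sign, and $z(2c-x)\equiv 2z(c)-z(x)$. So $|\xi|$ grows by at most $2|z(c)|$. If the fold creases $p$, then $\varphi(p)=c$ just before it, and thus $|z(p)|\leq|z(c)|+|\xi|<\delta$. \hfill $\Box$

\medskip
Points of small phase are frequent enough for us to fold almost in half each time.

\begin{proposition}\label{p:halving}
Let $0<\delta\leq1$. Any state of width $\ell$ can be transformed into a state of width at most $196/\delta$ by at most $\log^+(\ell\delta)$ all-layers folds, made at points $c_i$ with $2\sum_i|z(c_i)|<\delta$.
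\end{proposition}
\noindent {\sc Proof.} Put $\ell_1=\ell$. As long as the current width $\ell_i$ exceeds $196/\delta$, put $\eta_i=7/\sqrt{\ell_i\delta}<1/2$ and consider the interval of length $\eta_i\ell_i\geq 1$ centred at the midpoint of the image of $\varphi$. By Lemma \ref{l:golden}(ii), it contains an integer $c_i$ with
\[|z(c_i)|\leq\frac{6}{\eta_i\ell_i}=\frac{6\delta\eta_i}{49}.\]
We fold at $c_i$ and get the width $\ell_{i+1}\leq(1+\eta_i)\ell_i/2\leq 3\ell_i/4$.

Suppose that the process stops after $k\geq1$ folds. We have $\eta_i\leq(\sqrt3/2)\,\eta_{i+1}$ for $i<k$, and $\eta_k<1/2$, so $\sum_i\eta_i<4$. Hence $2\sum_i|z(c_i)|<48\delta/49$. Moreover, $\prod_i(1+\eta_i)<\exp(4)<55$, and so
\[196/\delta<\ell_k\leq 55\cdot2^{1-k}\ell.\]
This gives $2^k<\ell\delta$. \hfill $\Box$

\medskip
The next statement describes one round. A narrow state lets us treat many joints with few folds, but determines their phases only roughly. Precision is needed only near the ends of the arc under repair, and we treat these joints later, while the strip is being opened.

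\begin{proposition}\label{p:round}
Let $0<r\leq1/2$, let $h\geq3$ be an integer, and put $\varepsilon=2^{-h}$. There is a restricted folding sequence with at most $\log^+(nr)+O(h)$ folds, ending in the unfolded state, such that whatever the marks were before it,
\begin{itemize}
\item[{\rm (a)}] all joints with $\varepsilon r\leq z(p)\leq(1-2\varepsilon)r$ are correct after it;
\item[{\rm (b)}] it gives wrong marks only to joints with $-r<z(p)<r/2$.
\end{itemize}
\end{proposition}
\noindent {\sc Proof.} Put $\delta_i=2^i\varepsilon r$, so that $\delta_{h-1}=r/2$. Starting from the unfolded state, apply Proposition \ref{p:halving} successively with $\delta=\delta_0/2,\ldots,\delta_{h-1}/2$. We obtain states $S_0,\ldots,S_{h-1}$, where $S_i$ has width at most $392/\delta_i$. Reaching $S_0$ takes at most $\log^+(nr)$ folds, and passing from $S_{i-1}$ to $S_i$ takes at most $\log 392$ folds. Since $(\delta_0+\cdots+\delta_i)/2<\delta_i$, Proposition \ref{p:phase} applies to $S_i$ with $\delta=\delta_i$. In particular, all joints creased so far have $|z(p)|<r/2$, in accordance with (b).

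Now we perform stages $i=h-1,h-2,\ldots,0$. At stage $i$, we undo folds until we are in the state $S_i$. Then we consider all integers $x$ in the interior of its image such that $|z(x)|\leq r-\delta_i$ and
\begin{equation}\label{e:select}
|z(x)|\leq3\delta_i\quad\mbox{or}\quad|z(x)|\geq r-5\delta_i.
\end{equation}
At each of them we make an all-layers fold and immediately undo it. We choose its direction so that each open joint $p$ lying at $x$ gets the mark $w(p)o(p)$ if $z(x)\geq0$, and the mark $-w(p)o(p)$ if $z(x)<0$. This is possible since $w$ is constant on the joints lying at $x$. After stage 0, we undo the remaining folds.

The phases of the points selected at stage $i$ belong to three arcs of length at most $6\delta_i$, and the width of $S_i$ is at most $392/\delta_i$. By Lemma \ref{l:golden}(i), each stage takes $O(1)$ folds, so the total number of folds is as claimed.

Suppose that a joint $p$ is creased at stage $i$ by the fold at $x$. By Proposition~\ref{p:phase}, $z(p)$ differs from $o(p)z(x)$ by less than $\delta_i$ modulo 1. As $|z(x)|\leq r-\delta_i$ and $r\leq1/2$, this also holds for the real numbers themselves, and $|z(p)|<r$. If in addition $z(p)\geq\delta_i$, then $o(p)z(x)>0$, and the mark given to $p$ is $w(p)$. So stage $i$ gives wrong marks only to joints with $-r<z(p)<\delta_i$. This proves (b).

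To prove (a), we show by downward induction on $i$ that after stage $i$, all joints with
\begin{equation}\label{e:inv}
\delta_i\leq z(p)\leq r-2\delta_i
\end{equation}
are correct. For $i=h-1$ there are no such joints. Let $i<h-1$ and let $p$ satisfy \eqref{e:inv}. As we have just seen, stage $i$ can give it only the correct mark. If $2\delta_i\leq z(p)\leq r-4\delta_i$, then $p$ was already correct after stage $i+1$, and we are done. Otherwise $z(p)<2\delta_i$ or $z(p)>r-4\delta_i$. By Proposition \ref{p:phase}, the joint $p$ is open in $S_i$ and lies at a point $x$ such that $|z(x)|$ differs from $z(p)$ by less than $\delta_i$. So $|z(x)|\leq r-\delta_i$ and \eqref{e:select} holds. Thus $p$ is creased at stage $i$ and becomes correct. For $i=0$, we get (a). \hfill $\Box$

\medskip
\noindent {\sc Proof of Theorem \ref{t:upper}.} We may assume that $n$ is large. Put $L=\log n$, $h=\lceil\log L\rceil\geq3$ and $\varepsilon=2^{-h}\leq1/L$. Each round is an application of Proposition \ref{p:round}. We ensure that after $j$ rounds, the points $p\alpha\bmod1$ for all wrong joints $p$ belong to one arc of some length $\lambda_j\leq1-\varepsilon$.

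In the first round, take $r=1/2$ and $\beta=0$. By (a), we can put $\lambda_1=(1+3\varepsilon)/2$.

In round $j+1$, take $r=\lambda_j/(2-2\varepsilon)\leq1/2$ and choose $\beta$ so that the current arc is
\[[\beta-r,\ \beta+(1-2\varepsilon)r].\]
By (b), the joints corresponding to points outside this arc stay correct. So, by (a), after the round all wrong joints correspond to the arc $[\beta-r,\beta+\varepsilon r]$, and we can put
\begin{equation}\label{e:ratio}
\lambda_{j+1}=\frac{1+\varepsilon}{2(1-\varepsilon)}\,\lambda_j.
\end{equation}

Since $\varepsilon\leq1/L$, it follows that $\lambda_j=O(2^{-j})$ for all $j\leq2L$. Hence $3n\lambda_k<m$ for some $k=L-\log m+O(1)$. By Lemma \ref{l:golden}(i), at most $m$ joints are wrong after $k$ rounds. If necessary, one more fold of the unfolded strip corrects one of them.

For $0\leq j<k$, round $j+1$ has $r=O(2^{-j})$ and so takes at most $L-j+O(\log L)$ folds. The total number of folds is at most
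\[1+\sum_{j=0}^{k-1}\bigl(L-j+O(\log L)\bigr)=\frac{L^2-\log^2m}{2}+O(L\log L).\]
This proves Theorem \ref{t:upper} and, together with Theorem \ref{t:lower}, also Theorem \ref{t:main}. \hfill $\Box$

\begin{remark}
{\rm
One may also require that every unfolding opens the strip completely. Theorem \ref{t:lower} still applies. For an upper bound, run the algorithm with $h=3$. The ratio in \eqref{e:ratio} is then $9/14$, so there are $O(\log n)$ rounds, each with $O(1)$ partial unfoldings. Each of these can be replaced by a complete unfolding followed by $O(\log n)$ folds which restore the required state and change no marks. So the folding complexity of pleats and uniform words is $\Theta(\log^2n)$ in this version too. We do not determine its leading constant.
}
\end{remark}

\end{document}
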